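\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Col}{\#\mathrm{Col}}

\title{The Threshold for Counting Colorings\\ of Unbalanced Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider bipartite graphs with degrees at most $\Delta$ on one side and at most $D$ on the other, where $2\le\Delta\le D^{o(1)}$. Their proper $q$-colorings were known to be approximately countable when $q$ is a sufficiently large multiple of $D/\ln D$. We locate the computational threshold at
\[
q=(1+o(1))\left(1-\frac1\Delta\right)\frac{D}{\ln D}.
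\]
With more colors there is a deterministic fully polynomial-time approximation scheme (FPTAS). With fewer, the problem is at least as hard as the ferromagnetic Potts model on arbitrary graphs, and hence \#BIS-hard. For fixed $\Delta$, the tractable region extends beyond uniqueness on the biregular tree by a constant factor.
\end{abstract}

\section{Introduction}

How many colors does it take before the proper colorings of a graph can be counted approximately? For graphs of maximum degree $D$, the conjectured answer is $D+1$. Jerrum~\cite{Jer95} gave a randomized approximation scheme for $q>2D$. For large $D$ this has been lowered to $q\ge(1+1/e+\eps)D$ (see the account in~\cite{GGHSV26}), and a deterministic scheme is known for $q\ge1.809D$~\cite{CFGZZ25}. Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda~\cite{GGHSV26} recently proved NP-hardness for all $3\le q<D$, even on bipartite graphs. Their condition is that of non-uniqueness on the $D$-regular tree.

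The maximum degree is a poor guide when the vertices of large degree have only neighbors of small degree. Suppose that one side of a bipartite graph has degrees at most $\Delta$, with $\Delta$ much smaller than $D$. Its spectral radius is at most $\sqrt{\Delta D}$. The theorem of Hayes, Vera and Vigoda~\cite{HVV15} for graphs of small spectral radius then gives a randomized scheme with $O(D/\ln D)$ colors. This leaves two questions. Where does the complexity change, and does it change at the uniqueness threshold of the corresponding tree?

\subsection*{Our Results}

We answer the first question up to a factor $1+o(1)$, and the second in the negative. Let $\Col(q,\Delta,D)$ be the problem of counting the proper $q$-colorings of a bipartite graph whose sides have maximum degrees at most $\Delta$ and $D$. The three parameters are fixed and are not part of the input. Put
\[
D^*(q,\Delta)=\frac{\Delta}{\Delta-1}\,q\ln q .
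\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there is $q_0$ such that the following hold for all $q\ge q_0$ and $\Delta\ge2$.
\begin{enumerate}
\item If $\Delta\le q^{\eps/25}$ and $D\le(1-\eps)D^*(q,\Delta)$, then $\Col(q,\Delta,D)$ has an FPTAS.
\item If $D\ge(1+\eps)D^*(q,\Delta)$, then the ferromagnetic $q$-state Potts model on arbitrary graphs has an approximation-preserving reduction to $\Col(q,\Delta,D)$. In particular, $\Col(q,\Delta,D)$ is \#BIS-hard.
\end{enumerate}
\end{theorem}

Uniqueness on the biregular tree already fails at $D\ge(1+\eps)q\ln q$, for fixed $\Delta$ and large $q$. To see this, give color $1$ to a whole level of vertices of degree $D$, and let $\beta=\eps/10$. Suppose every child of a vertex $u$ of degree $\Delta$ has color $1$ with probability at least $1-\beta$ in its own subtree. Then, in the subtree of $u$, color $1$ has probability at most $\beta/(q-\Delta)$ at $u$, and by symmetry each other color has probability at least $1/q$. At the parent of $u$, the odds of color $1$ against any other color are at least
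\[
\left(\frac{1-\beta/(q-\Delta)}{1-1/q}\right)^{D-1}\ge q^{1+\eps/2}.
\]
So the bias survives to the root from any depth. Our algorithm works up to $\Delta/(\Delta-1)$ times this degree, and therefore cannot rely on decay of correlation under worst-case boundary conditions.

Here is where the constant comes from. Summing out the side of small degree leaves an attractive model on the other side. Each repeated color in the neighborhood of a removed vertex earns a factor of about $e^{1/q}$. A monochromatic set of $s$ vertices pays $q^{-(s-1)}$ in entropy and creates at most $(1-1/\Delta)Ds$ repetitions. Below $D^*$, large monochromatic sets are thus unfavorable. Small ones can still be strongly favored, as when two vertices have the same neighborhood. We merge such sets into blocks of bounded size, treat each block exactly, and expand only in the interaction between blocks. Above $D^*$, a circular arrangement of neighborhoods attains the bound on repetitions. Adding a sparse expander turns it into a gadget with $q$ ordered phases.

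The result has two limits. We do not locate the threshold when $\Delta$ is a fixed power of $q$. Also, the lower bound is hardness for the Potts model and for \#BIS, not NP-hardness. No polynomial-time approximation scheme is known for these two problems, although both have subexponential ones~\cite{LY26}.

\subsection*{Related work}

Liu and Lu~\cite{LL15} treat one side of a bipartite graph as constraints on the other in order to count independent sets, and we use the same view. For independent sets a small degree bound on one side suffices~\cite{LL15,CLY23}. Theorem~\ref{thm:main} shows how much the second bound matters for colorings. For planar graphs with no degree bound, Guo and Zhang~\cite{GZ26} proved that approximately counting $q$-colorings is NP-hard for every $q\ge4$.

The algorithmic use of cluster expansions is due to Helmuth, Perkins and Regts~\cite{HPR20}. Jenssen, Keevash and Perkins~\cite{JKP20} developed it for ordered phases on expanders, and our analysis of the gadget follows their method. For the ferromagnetic Potts model with large $q$ on suitable expanders, such expansions reach the order--disorder transition~\cite{HJP23}. Our algorithm assumes no expansion. Its blocks are a hypergraph analogue of the optimal partitions that describe the Potts model as $q\to\infty$~\cite{AIPS02}. Gadgets whose terminals are nearly independent given the phase go back to Sly~\cite{Sly10}. They were used for the bounded-degree ferromagnetic Potts model in~\cite{GSVY16}.

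\section{Preliminary}

Let $G=(U\uplus V,E)$ be bipartite, with degrees at most $\Delta$ on $U$ and at most $D$ on $V$. Write $N(u)$ for the neighborhood of $u$, and put $L=\ln q$ and $x^+=\max(x,0)$. The notation $X=e^{\pm t}Y$ means $e^{-t}Y\le X\le e^tY$. For $\sigma:V\to[q]$, let $k_u(\sigma)$ be the number of distinct colors on $N(u)$. The number of proper colorings of $G$ is
\begin{equation}\label{eq:Z}
Z(G)=\sum_{\sigma:V\to[q]}\ \prod_{u\in U}\bigl(q-k_u(\sigma)\bigr).
\end{equation}

For a multigraph $Q$, let
\[
Z_{\mathrm{Potts}}(Q)=\sum_{\tau:V(Q)\to[q]}2^{\#\{\text{monochromatic edges of }\tau\}}.
\]
Goldberg and Jerrum~\cite{GJ12} proved that approximating $Z_{\mathrm{Potts}}$ is \#BIS-hard for each fixed $q\ge3$.

We use the standard fact that, in a graph of maximum degree $d$, a given node lies in at most $(ed)^{s-1}$ connected sets of size $s$.

A \emph{polymer model} on a graph $\Gamma$ of maximum degree at most $d$ assigns a real weight $w(S)$ to each nonempty connected set $S$ of nodes. We need two notions of compatibility. In a model of \emph{type $0$}, two sets are compatible if they are disjoint. In a model of \emph{type $1$}, they must also have no edge between them. For a set $A$ of nodes, let $\Xi(A)$ be the sum of $\prod w(S)$ over all families of pairwise compatible connected subsets of $A$. Put $\Xi=\Xi(V(\Gamma))$.

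\begin{proposition}\label{prop:KP}
Fix $d$ and $\eta\in(0,1]$. Suppose a polymer model of type $t\in\{0,1\}$ on $n$ nodes satisfies
\begin{equation}\label{eq:KP}
\sum_{S\ni x}|w(S)|\,e^{2\eta|S|}\le\frac{\eta}{(d+1)^t}\qquad\text{for every node }x .
\end{equation}
Then every $\Xi(A)$ is positive. The numbers $\Phi(A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\ln\Xi(A')$ vanish unless $A$ is nonempty and connected, and
\begin{equation}\label{eq:decay}
\ln\Xi=\sum_A\Phi(A),\qquad \sum_{A\ni x}|\Phi(A)|\,e^{\eta|A|}\le\eta .
\end{equation}
If $\Xi(A)$ is computable in time $e^{O(|A|)}\mathrm{poly}(n)$, then $\Xi$ can be approximated within $e^{\pm\xi}$ in deterministic time $\mathrm{poly}(n/\xi)$.
\end{proposition}

\begin{proof}
Any set incompatible with $S$ contains one of at most $(d+1)^t|S|$ fixed nodes. Hence the sum of $|w(S')|e^{2\eta|S'|}$ over all $S'$ incompatible with $S$ is at most $\eta|S|$. This is the hypothesis of the Koteck\'y--Preiss theorem~\cite{KP86}, with both size functions equal to $\eta|S|$.

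That theorem gives $\Xi(A)\ne0$ and writes $\ln\Xi(A)$ as a sum of terms indexed by the clusters of polymers inside $A$. It also bounds by $\eta|S|$ the sum of the absolute values of the terms incompatible with $S$, each multiplied by $\exp(\eta\sum|S'|)$, where $S'$ ranges over the cluster. Take $S=\{x\}$ and group clusters by their union, which is connected. M\"obius inversion then gives \eqref{eq:decay}. Positivity follows by scaling all weights continuously to zero.

For the algorithm, as in~\cite{HPR20}, keep only the connected sets of size at most $\eta^{-1}\ln(2n/\xi)$. By \eqref{eq:decay} this changes $\ln\Xi$ by at most $\xi/2$. The remaining sets can be listed, and their terms evaluated to the required precision, in polynomial time.
\end{proof}

\section{The Algorithm}

This section and the next prove part 1 of Theorem~\ref{thm:main}. Its hypotheses give
\begin{equation}\label{eq:hyp}
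(1-1/\Delta)D\le(1-\eps)qL,\qquad D\le2qL,\qquad \Delta\le q^{\eps/25}.
\end{equation}
Throughout, $q$ is large in terms of $\eps$, and
\[
\alpha=1-\eps/2,\qquad b=\lceil2/\eps\rceil,\qquad \eta=\frac{\eps}{100\Delta}.
\]

\subsection{Merging Vertices into Blocks}

For a family $K$ of disjoint subsets of $V$, let $n_u(K)$ be the number of members of $K$ that meet $N(u)$, and put
\[
\mathrm{rep}(K)=\sum_{u\in U}\bigl(n_u(K)-1\bigr)^+ .
\]
This bounds the number of repetitions that one color shared by the members of $K$ can create between them.

\begin{lemma}\label{lem:blocks}
In polynomial time one can find a partition $\B$ of $V$ into blocks of size at most $b$ such that
\begin{equation}\label{eq:sparse}
\mathrm{rep}(K)\le\alpha qL\,(|K|-1)\qquad\text{for every nonempty }K\subseteq\B .
\end{equation}
\end{lemma}

\begin{proof}
For $S\subseteq V$ let $\mathrm{rep}(S)=\sum_u(|N(u)\cap S|-1)^+$. Comparing the contributions of each $u$ shows that
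\begin{equation}\label{eq:add}
\mathrm{rep}\Bigl(\bigcup_{B\in K}B\Bigr)=\mathrm{rep}(K)+\sum_{B\in K}\mathrm{rep}(B).
\end{equation}
Call a nonempty set $S$ \emph{dense} if $\mathrm{rep}(S)\ge\alpha qL(|S|-1)$. Since $(x-1)^+\le(1-1/\Delta)x$ for $0\le x\le\Delta$, condition \eqref{eq:hyp} gives $\mathrm{rep}(S)\le(1-\eps)qL|S|$. A dense set therefore satisfies $\alpha(|S|-1)\le(1-\eps)|S|$, so $|S|\le b$.

Start with the partition into singletons, which are dense. While some family $K$ violates \eqref{eq:sparse}, replace its members by their union. By \eqref{eq:add} the union is dense, so all blocks stay dense. The same fact shows that every violating family has at most $b$ members, so we can find one by exhaustive search. Each merge reduces the number of blocks.
\end{proof}

\subsection{Counting from a Polymer Model}

Let $\B(u)$ be the set of blocks meeting $N(u)$, and let $k_{u,B}$ be the number of colors on $N(u)\cap B$. For each block $B$ put
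\[
Z_B=\sum_{\sigma:B\to[q]}\ \prod_{u\in U}\left(1-\frac{k_{u,B}(\sigma)}{q}\right).
\]
The summands define a distribution on the colorings of $B$, which is invariant under permutations of the colors. Let $\E$ denote expectation when the blocks are colored independently from these distributions. Define $g_u=g_u(\sigma)$ by
\[
1-\frac{k_u}{q}=(1+g_u)\prod_{B\in\B(u)}\left(1-\frac{k_{u,B}}{q}\right).
\]
Then $g_u=0$ unless $u$ belongs to $U'=\{u:|\B(u)|\ge2\}$, and \eqref{eq:Z} becomes
\begin{equation}\label{eq:factor}
Z(G)=q^{|U|}\prod_{B\in\B}Z_B\cdot\E\prod_{u\in U'}(1+g_u).
\end{equation}

Let $\Gamma$ be the graph on $\B$ in which two blocks are adjacent if they lie in a common $\B(u)$. Its degrees are at most $bD\Delta$. Say that a nonempty family of sets \emph{spans} $S$ if it forms a connected hypergraph with union $S$. Define
\[
w(S)=\sum_{\substack{F\subseteq U'\\ (\B(u))_{u\in F}\text{ spans }S}}\E\prod_{u\in F}g_u .
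\]
Expand the product in \eqref{eq:factor} and split each term into connected components. Different components involve disjoint sets of blocks, so their expectations multiply. Hence the polymer model of type $0$ with weights $w$ satisfies
\begin{equation}\label{eq:XiA}
\Xi(A)=\E\prod_{u\in U':\ \B(u)\subseteq A}(1+g_u).
\end{equation}
The key estimate is the following lemma, proved in Section~\ref{sec:conv}.

\begin{lemma}[Convergence]\label{lem:conv}
For every block $B$, we have $\sum_{S\ni B}|w(S)|\,e^{2\eta|S|}\le\eta$.
\end{lemma}

Each $Z_B$ is a sum of at most $q^b$ terms, and \eqref{eq:XiA} is a sum of at most $q^{b|A|}$ terms. So Lemma~\ref{lem:conv}, Proposition~\ref{prop:KP} and \eqref{eq:factor} give the FPTAS.

\section{Analysis and Convergence}\label{sec:conv}

The weights $w(S)$ have no fixed sign, and two blocks can interact through several colors at once. We first bound $|w(S)|$ by a sum of products of \emph{pieces}, each involving at most one color. We then apply \eqref{eq:sparse} to one piece at a time.

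\subsection{Separating the Colors}

Put $a=1/(q-\Delta)$ and $a_0=\Delta^2/q^2$. Given $\sigma$, let $K_{u,c}$ be the set of blocks in which $u$ has a neighbor of color $c$.

\begin{claim}\label{cl:g}
$\displaystyle |g_u|\le a_0+a\sum_{c\in[q]}(|K_{u,c}|-1)^+$.
\end{claim}

\begin{proof}
Let $k^*=\sum_Bk_{u,B}\le\Delta$. The sum in the claim equals $k^*-k_u$. By the Bonferroni inequalities,
\[
\prod_B(1-k_{u,B}/q)=1-k^*/q+y,\qquad 0\le y\le\frac{\Delta^2}{2q^2}.
\]
Thus $g_u=\bigl((k^*-k_u)/q-y\bigr)/(1-k^*/q+y)$. The denominator is at least $1-\Delta/q\ge1/2$.
\end{proof}

There are two kinds of pieces.
\begin{itemize}
\item A \emph{weak piece} is a vertex $u\in U'$. Its support is $\B(u)$ and its weight is $\omega(u)=a_0$.
\item A \emph{color piece} is a pair $(R,F)$. Here $R\subseteq V$ consists of at least two vertices, all in different blocks, and we write $K$ for the set of these blocks. The set $F\subseteq U'$ satisfies $n_u(K)\ge2$ for all $u\in F$, and $(\B(u)\cap K)_{u\in F}$ spans $K$. The support of the piece is $\bigcup_{u\in F}\B(u)$, and its weight is
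\[
\omega(R,F)=(q-b)^{-(|R|-1)}\prod_{u\in F}a\,\bigl(n_u(K)-1\bigr).
\]
\end{itemize}

\begin{claim}\label{cl:dom}
$|w(S)|\le\sum_{\mathcal P}\prod_{P\in\mathcal P}\omega(P)$, where $\mathcal P$ ranges over the sets of pieces whose supports span $S$.
\end{claim}

\begin{proof}
Fix $\sigma$ and a set $F$ occurring in the definition of $w(S)$. Apply Claim~\ref{cl:g} to $\prod_{u\in F}|g_u|$ and expand. A nonzero term labels each $u\in F$ either ``weak'' or by a color $c$ with $|K_{u,c}|\ge2$.

We turn this term into a set $\mathcal P$ of pieces. Each vertex labelled weak becomes a weak piece. For each color $c$, take the connected components of the hypergraph formed by the sets $K_{u,c}$ with $u$ labelled $c$. A component with union $K$ and index set $F'$ becomes the color piece $(R,F')$, where $R$ consists of the first vertex of color $c$ in each block of $K$.

The supports of $\mathcal P$ span $S$. Given $\sigma$, the set $\mathcal P$ determines both $F$ and the labelling. Since $|K_{u,c}|\le n_u(K)$, the term is at most
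\begin{equation}\label{eq:term}
\prod_{P\in\mathcal P}\omega(P)\cdot\prod_{(R,F')\in\mathcal P}(q-b)^{|R|-1}.
\end{equation}
Moreover, $\mathcal P$ can arise from $\sigma$ only if both of the following hold:
\begin{enumerate}
\item[(i)] vertices that lie in one block and belong to the sets $R$ of different pieces have different colors;
\item[(ii)] each $R$ is monochromatic.
\end{enumerate}
Condition (i) holds because different components of one color share no block.

Now fix $\mathcal P$ and let $\sigma$ be random. If (i) has probability zero, $\mathcal P$ contributes nothing. Otherwise condition on (i). The blocks remain independent. By color symmetry, the vertices of the sets $R$ inside a block receive a uniformly random tuple of distinct colors. Reveal these colors one at a time. Each takes any prescribed value with conditional probability at most $1/(q-b)$. Condition (ii) prescribes the color of all but the first vertex of each $R$, so its probability is at most $\prod(q-b)^{-(|R|-1)}$. This cancels the second product in \eqref{eq:term}.
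\end{proof}

\subsection{Summing over Pieces}

\begin{claim}\label{cl:sum}
For every block $B$,
\[
\sum_{P:\ B\in\supp P}\omega(P)\,e^{3\eta|\supp P|}\le\eta/2 .
\]
\end{claim}

\begin{proof}
At most $bD$ vertices of $U$ have a neighbor in $B$, and $e^{3\eta\Delta}\le2$. The weak pieces therefore contribute at most $2bDa_0\le4bL\Delta^2/q$.

The support of a color piece $(R,F)$ has at most $\Delta|F|$ blocks. We can absorb the exponential factor by replacing $a$ with
\[
a'=ae^{3\eta\Delta}\le(1+\eps/4)/q .
\]
Note that $a'D\le4L$ and $a'\alpha q\le1-\eps/4$.

Consider a color piece with $|R|=j+1$ whose support contains $B$. Build $F_0\subseteq F$ as follows. Start with one $u$ such that $B\in\B(u)$. It covers at least two blocks of $K$. While some block of $K$ is uncovered, add a vertex of $F$ that meets both a covered and an uncovered block of $K$. At the end $F_0$ covers $K$, and $i=|F_0|\le j$.

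Join two vertices of $U$ when they meet a common block. This graph has degrees at most $\Delta bD$, and $F_0$ is connected in it. So there are at most $(e\Delta bD)^i$ choices of $F_0$ of size $i$. Given $F_0$, the number of choices of $R$ is at most
\[
\binom{j\Delta b}{j+1}\le(e\Delta b)^{2j}.
\]
Given $F_0$ and $R$, condition \eqref{eq:sparse} yields
\[
\sum_{F\supseteq F_0}\ \prod_{u\in F}a'\bigl(n_u(K)-1\bigr)^+
\le(a'\Delta)^i\exp\bigl(a'\,\mathrm{rep}(K)\bigr)
\le(a'\Delta)^i\,q^{(1-\eps/4)j}.
\]
Finally $(q-b)^{-j}\le(2/q)^j$. Hence the color pieces with $|R|=j+1$ contribute at most
\[
\bigl(2e^2\Delta^2b^2q^{-\eps/4}\bigr)^j\sum_{i=1}^j\bigl(4e\Delta^2bL\bigr)^i
\le\bigl(400\,b^3\Delta^4L\,q^{-\eps/4}\bigr)^j .
\]
Sum over $j\ge1$, add the weak pieces, and divide by $\eta$. Since $\Delta^5\le q^{\eps/5}$, the result is $O_\eps(Lq^{-\eps/20})$. This is at most $1/2$ for large $q$.
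\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:conv}.}
Put $v(P)=\omega(P)e^{2\eta|\supp P|}$. Let $T_h(B)$ be $1$ plus the sum of $\prod_{P\in\mathcal P}v(P)$ over all sets $\mathcal P$ of at most $h$ pieces whose supports span a set containing $B$. We show by induction that $T_h(B)\le e^{\eta/2}$ for every $B$. This is clear for $h=0$.

From such a set $\mathcal P$, remove the pieces whose support contains $B$. The rest splits into connected components with disjoint supports, each having at most $h-1$ pieces. Assign each component to a pair $(P,B')$, where $P$ is a removed piece and $B'$ is a block shared by $P$ and the component. Different components receive different pairs. By the induction hypothesis and Claim~\ref{cl:sum},
\[
T_h(B)\le\prod_{P:\ B\in\supp P}\Bigl(1+v(P)\prod_{B'\in\supp P}T_{h-1}(B')\Bigr)\le e^{\eta/2}.
\]
If the supports of $\mathcal P$ span $S$, then $|S|\le\sum_{P\in\mathcal P}|\supp P|$. So Claim~\ref{cl:dom} gives
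\[
\sum_{S\ni B}|w(S)|e^{2\eta|S|}\le e^{\eta/2}-1\le\eta .
\]
\qed

\section{Hardness above the Threshold}

We now prove part 2 of Theorem~\ref{thm:main}. Let $\Delta_0=\lceil4/\eps\rceil+1$. If $\Delta>\Delta_0$, then
\[
D\ge(1+\eps)qL\ge(1+\eps/2)D^*(q,\Delta_0),
\]
so we may replace $(\Delta,\eps)$ by $(\Delta_0,\eps/2)$. It therefore suffices to treat fixed $\Delta$ and $\eps$, with $q$ large in terms of both. From now on, constants in $O(\cdot)$ may depend on $q$, $\Delta$ and $\eps$.

\subsection{A Gadget with $q$ Phases}

There is an absolute constant $h>0$ with the following property~\cite{GG81}. For every perfect square $N$, one can construct in polynomial time a graph $X$ on $\mathbb Z_N$ of maximum degree at most $8$, in which every set $T$ with $|T|\le N/2$ has at least $h|T|$ outgoing edges.

Let $N\ge2\Delta$ be a perfect square. The gadget $H$ has $\mathbb Z_N$ as its side of large degree. Its other side $U_H$ contains
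\begin{itemize}
\item for each \emph{window} $\{i,i+1,\dots,i+\Delta-1\}$, $i\in\mathbb Z_N$, exactly $\lceil qL/(\Delta-1)\rceil$ vertices with that neighborhood;
\item for each edge of $X$, exactly $\lfloor\eps qL/16\rfloor$ vertices adjacent to its two ends.
\end{itemize}
The degrees on $\mathbb Z_N$ are at most $D^*(q,\Delta)+\Delta+\eps qL/2\le D-1$. For $\sigma:\mathbb Z_N\to[q]$ put
\[
W(\sigma)=\prod_{u\in U_H}\frac{q-k_u(\sigma)}{q-1}.
\]
Constant colorings have weight $1$.

In this section $\Gamma$ is the graph on $\mathbb Z_N$ joining vertices with a common neighbor in $U_H$. Its degrees are at most $d=2\Delta+8$, which does not depend on $q$. The \emph{regions} of $\sigma$ are the connected components in $\Gamma$ of its color classes.

\begin{claim}\label{cl:peierls}
Suppose $\sigma$ has $s$ regions of size at most $N/2$, and $t$ edges of $X$ have ends of different colors. Then $W(\sigma)\le q^{-s-\eps t/20}$.
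\end{claim}

\begin{proof}
We have $W(\sigma)\le\exp\bigl(-\sum_u(k_u-1)/q\bigr)$. The vertices placed on the edges of $X$ contribute a factor of at most $q^{-\eps t/20}$.

A window is a clique of $\Gamma$, so its number of colors equals the number of regions it meets. A region $R$ meets at least $\min(N,|R|+\Delta-1)$ windows. Indeed, a nonempty proper subset of $\mathbb Z_N$ grows when it is united with its shift by $1$. There are $N$ windows, and the sizes of the regions sum to $N$. Hence the sum over all windows of the number of colors minus one is at least $(\Delta-1)s$. The windows therefore contribute at most $q^{-s}$.
\end{proof}

For a connected set $T$ with $|T|<N/2$, let $z(T)$ be the total weight of the colorings with $\{v:\sigma(v)\ne1\}=T$. Set $z(T)=0$ for larger connected sets. There are at most $2^{d|T|}$ partitions of $T$ into connected parts. A partition with $s$ parts is the partition into regions for at most $q^s$ colorings of $T$. So Claim~\ref{cl:peierls} gives
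\begin{equation}\label{eq:z}
z(T)\le\rho^{|T|},\qquad\text{where }\rho=2^dq^{-\eps h/40}.
\end{equation}
We can make $\rho$ as small as we like by taking $q$ large.

Let $\Omega_i$ be the set of colorings in which every component of $\{v:\sigma(v)\neq i\}$ has size less than $N/2$. Call $i$ the \emph{majority color} if it appears on more than $N/2$ vertices. In that case $\sigma\in\Omega_i$.

\begin{claim}\label{cl:rare}
The colorings with no majority color have total weight at most $e^{-N}$. For each $i$, so do the colorings in $\Omega_i$ for which $i$ is not the majority color.
\end{claim}

\begin{proof}
If there is no majority color, all regions have size at most $N/2$, and $t\ge hN/2$. Counting partitions as above bounds the total weight by $\rho^N$.

Each $N(u)$ meets at most one component of $T=\{v:\sigma(v)\ne i\}$, so $W$ factors over these components. By \eqref{eq:z}, the colorings in $\Omega_i$ with a given $T$ have total weight at most $\rho^{|T|}$. The sum over $|T|\ge N/2$ is at most $2^N\rho^{N/2}$. Both bounds are below $e^{-N}$ for small $\rho$.
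\end{proof}

The next lemma says that the gadget acts as one spin in $[q]$, observed through independent noisy copies.

\begin{lemma}\label{lem:gadget}
Given an integer $m\ge1$ and a sufficiently small $\zeta>0$, one can construct in time $\mathrm{poly}(m/\zeta)$ a gadget $H$ with $m$ distinguished vertices $p\in\mathbb Z_N$, called ports, with the following properties. There are numbers $\Xi>0$ and $s_p\in[1/2,1]$ such that, for all positive functions $f_p$ on $[q]$ with $\max f_p\le2\min f_p$,
\[
\sum_\sigma W(\sigma)\prod_pf_p(\sigma(p))
=e^{\pm O(\zeta)}\;\Xi\sum_{i\in[q]}\prod_p\sum_{c\in[q]}\pi_p^i(c)f_p(c),
\]
where $\pi_p^i(c)=s_p\mathbf 1_{c=i}+(1-s_p)/q$. In the same time one can compute $\ln\Xi$ and all the $s_p$ within additive error $\zeta$.
\end{lemma}

\begin{proof}
Let $r=\lceil\ln(m/\zeta)\rceil$, and let $N$ be the least perfect square that is at least $m(d+1)^r$. Then $N$ is polynomial in $m/\zeta$, and $N\ge m^2/\zeta$. Choose $m$ ports greedily at pairwise distance more than $r$ in $\Gamma$.

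The product $\prod_pf_p(\sigma(p))$ varies by a factor of at most $2^m$. By Claim~\ref{cl:rare}, we may therefore replace $\sum_\sigma$ by $\sum_i\sum_{\sigma\in\Omega_i}$ at a relative error of at most $(q+1)2^me^{-N}=O(\zeta)$. By symmetry it suffices to treat $\Omega_1$, and we may normalize so that $f_p(1)=1$. Put
\[
\Xi_f=\sum_{\sigma\in\Omega_1}W(\sigma)\prod_pf_p(\sigma(p)).
\]
Let $\Xi_p$ be this sum with only the factor $f_p$, and let $\Xi$ be the sum with none of the factors.

Each of these sums is the partition function of a polymer model of type $1$ on $\Gamma$. The polymers are the components of $\{v:\sigma(v)\ne1\}$, and by \eqref{eq:z} a polymer $T$ has weight at most $(2\rho)^{|T|}$. For small $\rho$ we have $\sum_{s\ge1}(2\rho e^3d)^s\le1/(d+1)$, so Proposition~\ref{prop:KP} applies with $\eta=1$.

Expand
\[
\ln\frac{\Xi_f}{\Xi}-\sum_p\ln\frac{\Xi_p}{\Xi}
\]
by \eqref{eq:decay}. In each model, the term of a set $A$ depends only on the factors at ports in $A$. Hence the terms of sets containing at most one port cancel. A connected set containing two ports has more than $r$ nodes. By \eqref{eq:decay}, what remains has absolute value at most $4me^{-r}\le4\zeta$.

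Let $\pi_p^1$ be the law of $\sigma(p)$ when $\sigma\in\Omega_1$ is drawn with probability proportional to $W$. Then $\Xi_p/\Xi=\sum_c\pi^1_p(c)f_p(c)$. This law is symmetric in the colors $2,\dots,q$, and it gives them total probability at most $\sum_{T\ni p}z(T)\le1/4$. So it has the stated form, with $s_p\ge1/2$.

Finally, Proposition~\ref{prop:KP} approximates $\Xi$, and also $\Xi_p$ for the choice $f_p(c)=1+\mathbf 1_{c\ne1}$. For that choice $\Xi_p/\Xi=1+(1-s_p)(1-1/q)$, which determines $s_p$.
\end{proof}

\subsection{The Reduction}

Let $Q$ be an instance of the Potts problem with at most $n$ vertices and at most $n$ edges. We may assume that it has no loops. Let $e^{\pm\xi}$ be the desired accuracy, and put $\zeta=\xi/(Cn)$ for a large constant $C$. Let $\theta=(q-1)^{-2}$, and let $\ell$ be the least integer with $\theta^\ell\le\zeta$. Then $\ell\ge2$ and $\theta^\ell>\theta\zeta$.

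Replace each vertex of $Q$ by a copy of the gadget of Lemma~\ref{lem:gadget}, with $m=O(n/\zeta)$ ports. A \emph{link} is a path with $2\ell$ edges and new interior vertices, joining ports $p,p'$ of two different copies. The interior vertices lie alternately in $U$ and in $V$, starting and ending in $U$.

Let $\mathbf J$ be the $q\times q$ all-ones matrix. A path with two edges has transfer matrix $M=(q-2)\mathbf J+I$, and
\[
M^\ell=(q-1)^{2\ell}\bigl(\mathbf J/q+\theta^\ell(I-\mathbf J/q)\bigr).
\]
With $x=s_ps_{p'}\theta^\ell\in[\theta\zeta/4,\zeta]$, this gives
\begin{equation}\label{eq:link}
(\pi_p^i)^{\mathsf T}M^\ell\,\pi_{p'}^j=\frac{(q-1)^{2\ell}(1-x)}{q}\;e^{\kappa(x)\mathbf 1_{i=j}},
\qquad
\kappa(x)=\ln\frac{1+(q-1)x}{1-x}.
\end{equation}
Each link has $\kappa(x)=\Theta(\zeta)$, and we know $x$ and $\kappa(x)$ within $O(\zeta^2)$.

For each edge of $Q$, add links between unused ports of the two corresponding copies until the estimated sum of the $\kappa(x)$ first exceeds $\ln2$. This takes $O(1/\zeta)$ links, so there are enough ports. The true sum is $\ln2+O(\zeta)$. The resulting graph $G$ is simple and bipartite, and has size $\mathrm{poly}(n/\xi)$. Each port gains at most one edge, so $G$ is an instance of $\Col(q,\Delta,D)$.

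To evaluate \eqref{eq:Z}, first fix the colors of the vertices of $V$ in the interiors of the links. Since $\ell\ge2$, the copies of the gadget now contribute separate factors. A used port $p$ carries the function $f_p(c)=q-2+\mathbf 1_{c=c'}$, where $c'$ is the color of the next vertex of $V$ on its link. An unused port carries $f_p=1$. Apply Lemma~\ref{lem:gadget} to every copy, and then sum over the interior colors using \eqref{eq:link}. We obtain
\[
Z(G)=e^{\pm O(n\zeta)}\;\Bigl((q-1)^{|U_H|}\,\Xi\Bigr)^{|V(Q)|}
\prod_{\text{links}}\frac{(q-1)^{2\ell}(1-x)}{q}\;\cdot\;Z_{\mathrm{Potts}}(Q).
\]
There are $O(n/\zeta)$ links, so the factor in front of $Z_{\mathrm{Potts}}(Q)$ can be computed within $e^{\pm O(n\zeta)}$. For $C$ large enough, an estimate of $Z(G)$ within $e^{\pm\xi/2}$ yields an estimate of $Z_{\mathrm{Potts}}(Q)$ within $e^{\pm\xi}$. Together with~\cite{GJ12}, this completes the proof of Theorem~\ref{thm:main}. \qed

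\end{document}
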